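\documentclass[11pt, reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}
\usepackage[left=1in, right=1in, top=1in, bottom=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\hf}{\hfill$\Box$}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title{Degenerate semigroups with perfect memory (beyond the UFG condition)}
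\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under the UFG condition a degenerate diffusion semigroup regularises along the
noise, and its derivatives in those directions decay if the drift is suitably
dissipative. We study what becomes of this theory when the UFG condition is
dropped. We construct stochastic differential equations with $C^\infty$
coefficients, already in the plane and with additive noise, whose position at any
time determines the whole past trajectory, with probability as close to one as we
wish. Such a diffusion never forgets its starting point, its semigroup has no
smoothing effect along the noise, and its time reversal is not a semimartingale.
Every equation that violates H\"ormander's condition on an open set where the
noise is active behaves locally in this way after an arbitrarily small smooth
change of its drift. The phenomenon also occurs for symmetric diffusions, and it
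occurs in a Denjoy--Carleman class exactly when the class is not quasianalytic.
Finally, we prove that the Kusuoka--Stroock integration by parts estimate,
integrated in time, survives without any bracket condition at the price of the
square root of a logarithm, and that this price is optimal.

\smallskip
\noindent{\sc AMS Classification (MSC 2020).} 60H10, 60J60, 35K65, 35H10, 35B65.
\end{abstract}

\maketitle

\section{Introduction}

Let $V_0,\dots,V_d$ be smooth vector fields on $\R^N$ and let $W^1,\dots,W^d$ be
independent real Brownian motions. The stochastic differential equation (SDE)
\begin{equation}\label{SDE}
dX_t=V_0(X_t)\,dt+\sqrt2\sum_{i=1}^d V_i(X_t)\circ dW^i_t
\end{equation}
has semigroup and generator
\[
(\cP_tf)(x)=\E_x f(X_t),\qquad \cL=V_0+\sum_{i=1}^dV_i^2 .
\]
If the parabolic H\"ormander condition holds, $\cP_tf$ is smooth for all bounded
continuous $f$ \cite{H67}. Without it one cannot expect smoothness in every
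direction, but one does expect a diffusion to regularise in the directions in
which it diffuses. Kusuoka and Stroock \cite{KS87,Kus03} proved that this is so
when the brackets of the vector fields are uniformly finitely generated (UFG). For
bounded coefficients their estimates include
\begin{equation}\label{KS}
\|V_i\cP_tf\|_\infty+\|\cP_tV_if\|_\infty\le Ct^{-1/2}\|f\|_\infty,
\qquad 0<t\le1,\quad 1\le i\le d .
\end{equation}
Crisan and Ottobre \cite{CO} began the long-time analysis of such semigroups. They
showed that $V_i\cP_tf$ decays exponentially under an additional obtuse angle
condition, and proposed this as a first step towards an ergodic theory of
diffusions that are not hypoelliptic. That programme was continued in \cite{CCDO}.

No bracket appears in \eqref{KS}. It is therefore natural to ask how much of this
theory belongs to all smooth SDEs, and whether it is at least stable under small
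changes of the coefficients. The same question arises for time reversal. The
process $(X_{T-s})_{0\le s<T}$ is known to be a diffusion when $X_t$ has a density
satisfying an integration by parts formula; see Haussmann and Pardoux \cite{HP},
Millet, Nualart and Sanz \cite{MNS} and, for the approach through entropy,
\cite{Fol,CCGL}. Walsh \cite{Walsh} gave a path-dependent martingale whose
reversal is not a semimartingale. We know of no earlier result deciding whether
the solution of a smooth SDE can behave like this.

Our main result is, informally, the following (see Theorems \ref{thm:memory} and
\ref{thm:dichotomy}).

\medskip\noindent
{\bf Theorem.} {\it Let $x$ be a point at which the noise does not vanish and near
which the brackets have constant rank. Either H\"ormander's condition holds at $x$,
or the drift has arbitrarily $C^\infty$-small perturbations for which, for small
$T$ and with probability close to one, the point $X_T$ determines the path
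$(X_t)_{0\le t\le T}$. For these perturbations the semigroup does not regularise
along the noise, and the time reversal of $X$ is not a semimartingale.}
\medskip

For a class of equations that includes the simplest non-hypoelliptic example
covered by \cite{CO}, the conclusion holds at all times. Thus there are
arbitrarily small smooth functions $b$ for which the system
\begin{equation}\label{planar}
dZ_t=-\lambda Z_t\,dt+\sqrt2\,dW_t,\qquad dY_t=\big(1+b(Z_t,Y_t)\big)\,dt
\end{equation}
has the following property: for each $t>0$, \emph{every} bounded Borel function of
$z$ equals $(\cP_tf)(z,0)$ for some $f$ of almost the same supremum norm. When
$b=0$ and $\lambda>0$ these functions are smooth and become constant at an
exponential rate.

The method is elementary. The drift is made to test, at each of a dense set of
instants, whether the process lies in a given box, and to add the answer as one
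digit to a coordinate that carries no noise. A smooth test must interpolate
between the two answers, and H\"ormander's mechanism would then erase the digits.
However, the interpolation can be confined to holes in space-time that the process
is unlikely to visit. The idea of hiding a path in a real number is the one used
by Walsh \cite{Walsh}; the point here is that a smooth autonomous equation can do
the hiding. The construction is also reminiscent of Whitney's function that is not
constant on a connected set of critical points \cite{Whit}. It differs from the
loss of regularity found in \cite{HHJ}, which requires coefficients with unbounded
derivatives.

Three further results delimit the phenomenon. (i) It needs no drift: it occurs for
a symmetric sum of squares (Theorem \ref{thm:symmetric}). (ii) Among
Denjoy--Carleman classes, smoothing along the noise and time reversal hold for all
equations exactly when the class is quasianalytic (Theorem \ref{thm:qa}). (iii)
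The bound on $\cP_tV_if$ in \eqref{KS}, integrated in time, holds without any
bracket condition up to a factor $\sqrt{\log\|f\|_{C^2}}$, which cannot be improved
(Theorem \ref{thm:log}).

Section \ref{sec2} contains the definitions. In Section \ref{sec3} we derive the
consequences of perfect memory and estimate the probability of visiting a small
hole. The main results are stated in Section \ref{sec4} and proved in Section
\ref{sec5}. The Appendix treats smoothing and time reversal on the leaves of UFG
and quasianalytic equations.

\section{The UFG condition, perfect memory and notation}\label{sec2}

We write $C_b^\infty$ for the smooth functions that are bounded together with all
their derivatives, $\|\cdot\|_{C^\ell}$ for the supremum of the derivatives of
order at most $\ell$, and $C_0$ for the continuous functions vanishing at
infinity. \emph{Throughout, $V_1,\dots,V_d$ and the first derivatives of $V_0$
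belong to $C_b^\infty$.} The It\^o coefficients of \eqref{SDE} are then globally
Lipschitz, and $\cP_t$ preserves $C_0(\R^N)$.

Let $\A$ be the set of finite words $\alpha$ in the letters $0,\dots,d$, other
than the empty word and $(0)$. Put $V_{[i]}=V_i$ and
$V_{[\alpha\ast i]}=[V_{[\alpha]},V_i]$, where $\ast$ is concatenation, and let
\[
\Delta(x)=\mathrm{span}\{V_{[\alpha]}(x):\alpha\in\A\}.
\]
The parabolic H\"ormander condition at $x$ reads $\Delta(x)=\R^N$. We call $x$
\emph{regular} if $\dim\Delta$ is constant near $x$. Since $\dim\Delta$ is lower
semicontinuous, regular points form a dense open set.

\begin{definition}[UFG condition]
The UFG condition holds if there is a finite set $\A'\subset\A$ such that every
$V_{[\alpha]}$, $\alpha\in\A$, is a combination of the $V_{[\gamma]}$,
$\gamma\in\A'$, with coefficients in $C_b^\infty$.
\end{definition}

Our proofs use only the smoothness of these coefficients, so they also apply to
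the variant of the definition given in \cite{CO}. We shall study two properties of
\eqref{SDE} at a point $x$.
\begin{itemize}
\item[(G)] For all $T>0$, $\alpha\in\A$ and bounded continuous $f$, the derivative
$V_{[\alpha]}\cP_Tf(x)$, taken along the integral curve of $V_{[\alpha]}$, exists.
\item[(R)] For all $T>0$, the process $(X_{T-s})_{0\le s<T}$ is a semimartingale
under $\PP_x$, with respect to some filtration.
\end{itemize}
Both are much weaker than what one would like to prove. Property (G) asks for no
estimate, and (R) asks for no formula for the reversed drift.

\begin{definition}[Perfect memory]\label{def:memory}
Let $T>0$, $\delta\in(0,1)$, and let $S\subset\R^N$ be closed and nonempty. The SDE
has \emph{$\delta$-perfect memory from $S$ at time $T$} if there is a Borel set
$\Gamma\subset C([0,T];\R^N)$ such that $\omega\mapsto\omega(T)$ is injective on
$\Gamma$ and
\[
\PP_x\big((X_t)_{0\le t\le T}\in\Gamma\big)\ge1-\delta\qquad\text{for all }x\in S .
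\]
\end{definition}

An injective Borel map between standard Borel spaces has a Borel image and a Borel
inverse (Lusin--Souslin). Hence perfect memory yields a Borel map
$\Phi:\R^N\to C([0,T];\R^N)$ with
\begin{equation}\label{decode}
\PP_x\big(\Phi(X_T)=(X_t)_{0\le t\le T}\big)\ge1-\delta\qquad\text{for all }x\in S.
\end{equation}

\begin{definition}[Clock]\label{def:clock}
Let $N=n+1\ge2$ and write $x=(z,y)\in\R^n\times\R$, $X=(Z,Y)$. The SDE
\emph{has a clock} if $V_0y=1$, $V_iy=0$ for $1\le i\le d$, and
$\inf_x\sum_{i=1}^d|V_iz^k|^2>0$ for each $k=1,\dots,n$.
\end{definition}

The last requirement is not an ellipticity assumption: the single field
$V_1=\pa_{z^1}+\dots+\pa_{z^n}$ satisfies it.

\begin{example}\label{ex:OU}
Let $V_1=\pa_z$ and $V_0=-\lambda z\pa_z+\pa_y$ on $\R^2$, with $\lambda\ge0$. This
is \eqref{planar} with $b=0$, and it has a clock. Since $[V_1,V_0]=-\lambda V_1$,
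the UFG condition holds. For $\lambda>0$ so does the obtuse angle condition of
\cite{CO}, and $|\pa_z\cP_tf|\le Ce^{-\lambda t}\|f\|_\infty$ for $t\ge1$. \hf
\end{example}

Finally, let $M=(M_k)_{k\ge0}$ be a nondecreasing log-convex sequence with $M_0=1$
and $\sup_{k\ge1}(M_{k+1}/M_k)^{1/k}<\infty$. The \emph{Denjoy--Carleman class}
$C^M$ consists of the smooth $g$ which satisfy $|\nabla^kg|\le Ch^kk!M_k$ for all
$k$ on each compact set, with $C$ and $h$ depending on the set. It is an algebra,
stable under differentiation, composition, division by nonvanishing functions and
solution of ordinary differential equations; see \cite[Section 2]{Fur}. It is
\emph{quasianalytic} if its elements are determined, on connected sets, by their
Taylor series at one point. The choice $M_k=1$ gives the analytic functions, and
$M_k=k!^{s-1}$ gives the Gevrey class of order $s>1$, which is not quasianalytic.

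\section{Preliminary results: memory, smoothing and time reversal}\label{sec3}

\begin{prop}\label{prop:consequences}
Suppose that \eqref{SDE} has $\delta$-perfect memory from $S$ at time $T$.

\smallskip
\textbf{\textup{(a)}} If $x\in S$ and $V_i(x)\ne0$ for some $i\ge1$, then
$(X_{T-s})_{0\le s<T}$ is not a $\PP_x$-semimartingale in any filtration.

\smallskip
\textbf{\textup{(b)}} Every finite signed measure $\nu$ on $S$ satisfies
$\|\nu\cP_T\|_{TV}\ge(1-2\delta)\|\nu\|_{TV}$.

\smallskip
\textbf{\textup{(c)}} Let $\delta<1/2$. For every bounded Borel function $g$ on $S$
there is a Borel function $f$ with $\cP_Tf=g$ on $S$ and
$\|f\|_\infty\le\|g\|_\infty/(1-2\delta)$. Moreover, every $g\in C_0(S)$ is the
restriction of $\cP_Tf$ for some $f\in C_0(\R^N)$.
\end{prop}

\begin{proof}
\textbf{(a)} Suppose that the reversed process is a semimartingale. By Stricker's
theorem it is one in its own filtration $(\mathcal G_s)$, and it remains one under
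any probability $\mathbb Q\ll\PP_x$ \cite[Chapter II]{Prot}. Let $\mathbb Q$ be
$\PP_x$ conditioned on the event in \eqref{decode}. Under $\mathbb Q$ the whole path
is a function of $X_T$, so $\mathcal G_s=\mathcal G_0$ up to null sets, and all local
martingales are constant. Hence, $\mathbb Q$-almost surely, $X$ has finite variation
on every interval $[\ep,T]$. This is impossible, because its quadratic variation
$2\sum_i\int_\ep^T|V_i(X_t)|^2dt$ is almost surely positive for small $\ep$.

\textbf{(b)} Let $\Psi(x')$ be the starting point of the path $\Phi(x')$ if that
point lies in $S$, and a fixed point of $S$ otherwise. For bounded Borel $g$ on $S$
put $Jg=\cP_T(g\circ\Psi)|_S$. By \eqref{decode},
$\|Jg-g\|_\infty\le2\delta\|g\|_\infty$. Taking $g=d\nu/d|\nu|$ gives
$\|\nu\cP_T\|_{TV}\ge\int Jg\,d\nu\ge(1-2\delta)\|\nu\|_{TV}$.

\textbf{(c)} The operator $J$ is invertible by the Neumann series, and
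$f=(J^{-1}g)\circ\Psi$ proves the first claim. By (b), the operator
$f\mapsto\cP_Tf|_S$ from $C_0(\R^N)$ to $C_0(S)$ has an adjoint that is bounded
below. It is therefore onto.
\end{proof}

A \emph{box} is a product of bounded open intervals; it is \emph{rational} if their
endpoints are. Distances from boxes and their boundaries are taken in the maximum
norm. The next lemma is proved by freezing the coefficients, as in \cite{FP}.

\begin{lemma}\label{lem:hole}
Let $K\ge1$, $u\in\R$, and let $Q\subset\R^n$ be a box. There is a constant
$C=C(K,u,Q,n,d)$ with the following property. Let $0<r\le1/2$ and let $\zeta$ solve
\[
d\zeta_y=a(\zeta_y,y)\,dy+\sigma(\zeta_y,y)\,dB_y
\]
in $\R^n$, from any point at any time $y_0\le u-r$, where $B$ is a $d$-dimensional
Brownian motion. Assume that $|a(z,y)|\le K(1+|z|+|y|)$, that $\sigma$ is bounded by
$K$ and $K$-Lipschitz, and that $(\sigma\sigma^\top)_{kk}\ge1/K$ for all $k$. Then
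\[
\PP\big(\dist(\zeta_y,\pa Q)\le r\text{ for some }y\in[u-r^2,u+r^2]\big)\le Cr^{1/4}.
\]
\end{lemma}

\begin{proof}
Condition on the past at time $v=u-r$ and write $z=\zeta_v$. The standard moment
estimate gives
\begin{equation}\label{moment}
\E\sup_{v\le y\le v+2r}|\zeta_y-z|^2\le Cr(1+|z|^2).
\end{equation}
Choose $\rho\ge1$ so that all points within distance $1$ of $Q$ have norm at most
$\rho$. If $|z|\ge2\rho$, the event requires a displacement of at least $|z|/2$, and
by \eqref{moment} its probability is at most $Cr$.

If $|z|<2\rho$, write, for $|y-u|\le r^2$,
\[
\zeta_y=G+\mathcal R_y,\qquad G=z+\sigma(z,v)(B_{u-r^2}-B_v).
\]
The remainder $\mathcal R_y$ is the sum of the drift integral over $[v,y]$, the
stochastic integral of $\sigma(\zeta_s,s)-\sigma(z,v)$ over $[v,u-r^2]$, and the
stochastic integral of $\sigma(\zeta_s,s)$ over $[u-r^2,y]$. By \eqref{moment} and
Doob's inequality, the supremum of each has second moment at most $Cr^2$. So
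$\sup_y|\mathcal R_y|\le r^{3/4}$ outside an event of probability $Cr^{1/2}$. When
this bound holds, the event of the lemma forces some coordinate $G^k$ to lie within
$2r^{3/4}$ of an endpoint of the $k$-th side of $Q$. Since $G^k$ is Gaussian with
variance at least $r/(2K)$, this has probability at most $Cr^{1/4}$.
\end{proof}

We also need to know when (G) and (R) do hold. The following statement combines
known tools; we prove it in the Appendix.

\begin{prop}\label{prop:positive}
Properties \textup{(G)} and \textup{(R)} hold at $x$ in each of the following cases:
\textup{(a)} $\Delta(x)=\R^N$; \textup{(b)} the UFG condition holds; \textup{(c)} the
coefficients belong to a quasianalytic class $C^M$.
\end{prop}

\section{Main results: diffusions that remember their past}\label{sec4}

\begin{theorem}\label{thm:memory}
Suppose that \eqref{SDE} has a clock, and let $\delta\in(0,1)$, $\ell\in\N$. There
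are a function $b\in C_b^\infty(\R^N)$ with $\|b\|_{C^\ell}\le\delta$ and an open set
$O\subset\R\setminus\{0\}$ of Lebesgue measure at most $\delta$ such that, after
$V_0$ is replaced by $V_0+b\,\pa_y$, the following hold for every $y_0\notin O$.
\begin{itemize}
\item[i)] The SDE has $\delta$-perfect memory from $\R^n\times\{y_0\}$ at every time
$T>0$.
\item[ii)] The limit $\lim_{t\to\infty}(t-Y_t)$ exists, and it is an injective
function of the path $(X_t)_{t\ge0}$ on a Borel set of paths that has
$\PP_x$-probability at least $1-\delta$ for all $x\in\R^n\times\{y_0\}$.
\end{itemize}
\end{theorem}

Applying this to Example \ref{ex:OU} and using Proposition
\ref{prop:consequences}, we obtain the following.

\begin{corollary}\label{cor:planar}
Let $\lambda\ge0$, $\delta\in(0,1/2)$ and $\ell\in\N$. There is
$b\in C_b^\infty(\R^2)$ with $\|b\|_{C^\ell}\le\delta$ such that \eqref{planar} has
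these properties for every $T>0$.
\begin{itemize}
\item[i)] Started from any point $(z,0)$, its reversal from time $T$ is not a
semimartingale.
\item[ii)] Every $g\in C_0(\R)$ equals $(\cP_Tf)(\cdot,0)$ for some $f\in C_0(\R^2)$.
\item[iii)] For all $z\ne z'$,
$\ \sup_{\|f\|_\infty\le1}|(\cP_Tf)(z,0)-(\cP_Tf)(z',0)|\ge2-4\delta$.
\end{itemize}
\end{corollary}

\begin{note}
The component $Z$ in \eqref{planar} is the same Ornstein--Uhlenbeck process, or
Brownian motion, for every $b$. The dimension $N=2$ is minimal, since on the line
H\"ormander's condition holds wherever the noise does not vanish. It is essential
for i) that the initial law be singular. If it has a density, the law of the path is
absolutely continuous with respect to that of the solution started from a Gaussian
density, to which \cite{HP} applies. The corollary does not contradict \cite{CO},
because the perturbed fields do not satisfy the UFG condition. \hf
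\end{note}

A clock is available locally near every regular point at which H\"ormander's
condition fails, possibly after a first small perturbation. This gives a converse
to H\"ormander's theorem: his condition is necessary for even the weak properties
(G) and (R) to be stable.

\begin{theorem}\label{thm:dichotomy}
Let $x$ be a regular point with $V_1(x)\ne0$.
\begin{itemize}
\item[i)] If $\Delta(x)=\R^N$, there are $\ell\in\N$ and $\eta>0$ such that
\textup{(G)} and \textup{(R)} hold at $x$ for every drift $V_0+U$ with
$U\in C_b^\infty$ and $\|U\|_{C^\ell}\le\eta$.
\item[ii)] Suppose that $\Delta(x)\ne\R^N$, and let $\ell\in\N$, $\delta\in(0,1/2)$.
There is a smooth field $U$, supported in any prescribed neighbourhood of $x$ and
with $\|U\|_{C^\ell}\le\delta$, such that the SDE with drift $V_0+U$ has
$\delta$-perfect memory from a compact set $S$ at all sufficiently small times. The
set $S$ contains an arc around $x$ of the integral curve of $V_1$. Both
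\textup{(G)} and \textup{(R)} fail at $x$ for this SDE.
\end{itemize}
\end{theorem}

We make no claim about points that are not regular and at which H\"ormander's
condition fails. The next theorem shows that perfect memory needs neither a drift
nor a clock.

\begin{theorem}\label{thm:symmetric}
Let $\delta\in(0,1)$ and $\ell\in\N$. There is $A\in C_b^\infty(\R^4;\R^4)$ with
$\|A\|_{C^\ell}\le\delta$ such that the diffusion on $\R^4\times\R$ generated by
\[
\cL=\sum_{i=1}^4\big(\pa_{z^i}+A_i(z)\,\pa_y\big)^2
\]
has $\delta$-perfect memory from the origin at every time $T>0$. Thus $\cL$ is
symmetric with respect to Lebesgue measure, and yet \textup{(R)} fails at the origin.
\end{theorem}

The regularity of the coefficients that rules these examples out can be determined
exactly.

\begin{theorem}\label{thm:qa}
For a Denjoy--Carleman class $C^M$ the following are equivalent:
\begin{itemize}
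\item[i)] $C^M$ is quasianalytic;
\item[ii)] \textup{(G)} holds at every point for every SDE with coefficients in $C^M$;
\item[iii)] \textup{(R)} holds at every point for every SDE with coefficients in $C^M$.
\end{itemize}
If $C^M$ is not quasianalytic, the function $b$ of Theorem \ref{thm:memory} can be
chosen in $C^M$.
\end{theorem}

\subsection{What remains of integration by parts}

For $T>0$, $1\le i\le d$ and $R\ge2$ define
\[
\mathcal I(R)=\sup_{x,f}\Big|\int_0^T\cP_t\big(V_if(t,\cdot)\big)(x)\,dt\Big| .
\]
The supremum is over $x\in\R^N$ and over Borel functions $f$ on $[0,T]\times\R^N$,
of class $C^2$ in space, with $|f|\le1$, $|\nabla f|\le R$ and $|\nabla^2f|\le R$.
Whenever \eqref{KS} holds, $\mathcal I$ is bounded. The trivial bound in general is
a power of $R$.

\begin{theorem}\label{thm:log}
\ \begin{itemize}
\item[i)] For every SDE \eqref{SDE} and every $T>0$ there is a constant $C$ such that
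$\mathcal I(R)\le C\sqrt{\log R}$ for all $R\ge2$.
\item[ii)] There is an SDE in $\R^3$, with one additive noise and drift in
$C_b^\infty$, for which $\mathcal I(R)\ge c\sqrt{\log R}$ for $T=1$, some $c>0$ and
all large $R$.
\end{itemize}
\end{theorem}

\section{Proofs of main results}\label{sec5}

Fix a smooth nondecreasing function $H$ with $H=0$ on $(-\infty,-1]$ and $H=1$ on
$[1,\infty)$. For $r>0$, $u\in\R$ and a box $Q=\prod_k(c_k^-,c_k^+)$ put
\[
\chi_{u,r}(y)=\frac{d}{dy}H\Big(\frac{y-u}{r^2}\Big),\qquad
h_{Q,r}(z)=\prod_kH\Big(\frac{z^k-c_k^-}{r}\Big)H\Big(\frac{c_k^+-z^k}{r}\Big).
\]
The function $\chi_{u,r}$ is nonnegative, has integral one and vanishes outside
$[u-r^2,u+r^2]$. Moreover,
\begin{equation}\label{sharp}
h_{Q,r}(z)=\mathbf 1_Q(z)\qquad\text{whenever }\dist(z,\pa Q)\ge r .
\end{equation}
We also use the following fact about digits. If $0<\ep_{j+1}\le\ep_j/3$ for all $j$,
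and $\theta,\theta'\in\{0,1\}^\N$ satisfy $\theta_k\ne\theta'_k$, then
\begin{equation}\label{digits}
\Big|\sum_j\ep_j(\theta_j-\theta'_j)\Big|\ge\ep_k/2 .
\end{equation}
Indeed, if $i\le k$ is the first index at which they differ, the later terms
contribute at most $\ep_i/2$.

\begin{proof}[Proof of Theorem \ref{thm:memory}]
We may assume $\ell\ge1$. We look for $b$ in the form
\[
1+b=\frac1{1+\beta},\qquad\beta\in C_b^\infty,\quad0\le\beta\le1,\quad|\nabla\beta|\le1 .
\]

\emph{Step 1: the process in clock time.} For any such $\beta$, the perturbed process
started from $(z,y_0)$ satisfies
\begin{equation}\label{clock}
Y_t=y_0+\int_0^t\frac{ds}{1+\beta(Z_s,Y_s)} .
\end{equation}
So $Y$ is an increasing bijection from $[0,\infty)$ onto $[y_0,\infty)$. Let $\tau$ be
its inverse and put $\zeta_y=Z_{\tau(y)}$. Then
\begin{equation}\label{tau}
\tau(y)=y-y_0+\int_{y_0}^y\beta(\zeta_v,v)\,dv .
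\end{equation}
By L\'evy's theorem, $B_y=\int_0^{\tau(y)}(1+\beta(X_s))^{-1/2}dW_s$ is a Brownian
motion, and
\[
d\zeta_y=\big((1+\beta)\,\widetilde V_0^{\,z}\big)(\zeta_y,y)\,dy
+\sum_{i=1}^d\big(\sqrt{2(1+\beta)}\,V_i^{z}\big)(\zeta_y,y)\,dB^i_y .
\]
Here $\widetilde V_0$ is the unperturbed It\^o drift and the superscript $z$ denotes
the first $n$ components. By Definition \ref{def:clock}, these coefficients satisfy
the hypotheses of Lemma \ref{lem:hole} with a constant $K$ that \emph{does not depend
on $\beta$}.

\emph{Step 2: choice of $\beta$.} Let $(u_j,Q_j)_{j\ge1}$ enumerate the pairs formed by
a nonzero rational number and a rational box in $\R^n$. Let $C_j$ be the constant of
Lemma \ref{lem:hole} for $(K,u_j,Q_j)$. Choose $r_j>0$ with
\[
C_jr_j^{1/4}\le\delta2^{-j},\qquad r_j\le\delta2^{-j-1},\qquad r_j<|u_j| ,
\]
and set
\[
I_j=[u_j-r_j^2,u_j+r_j^2],\quad
D_j=\{z:\dist(z,\pa Q_j)\le r_j\}\times I_j,\quad
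O=\bigcup_j(u_j-r_j,u_j+r_j).
\]
Then $0\notin O$ and $O$ has measure at most $\delta$. The sets $D_j$ are the holes.
Only now do we choose the amplitudes. Let
$g_j(z,y)=h_{Q_j,r_j}(z)\chi_{u_j,r_j}(y)$, take $\ep_j>0$ with
\[
\ep_{j+1}\le\ep_j/3,\qquad\ep_j\|g_j\|_{C^{\ell+j}}\le\eta2^{-j},
\]
and define $\beta=\sum_j\ep_jg_j$. This function is nonnegative and belongs to
$C_b^\infty$. For small $\eta$ it satisfies the bounds required above, and
$\|b\|_{C^\ell}\le\delta$.

\emph{Step 3: most paths avoid the holes.} Fix $y_0\notin O$. For each $j$, either
$u_j+r_j\le y_0$, in which case the process cannot visit $D_j$, or $y_0\le u_j-r_j$,
in which case Lemma \ref{lem:hole} applies. Thus, from any point of
$\R^n\times\{y_0\}$, the process avoids all the holes forever with probability at
least $1-\delta$.

Let $\Gamma$ be the set of continuous paths on $[0,T]$ that satisfy \eqref{clock} and
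avoid every $D_j$. It is a Borel set of probability at least $1-\delta$. The
functions $\tau$ and $\zeta$ and the identity \eqref{tau} make sense for each path in
$\Gamma$.

\emph{Step 4: injectivity.} Consider a path in $\Gamma$ with endpoint $(z_*,y_*)$, and
let $j$ be such that $I_j$ meets $[y_0,y_*]$. On the interval $I_j\cap[y_0,y_*]$ the
continuous curve $\zeta$ stays at distance more than $r_j$ from $\pa Q_j$. By
\eqref{sharp}, $h_{Q_j,r_j}(\zeta)=\mathbf 1_{Q_j}(\zeta)$ has a constant value
$\theta_j\in\{0,1\}$ there. Since $y_0\notin I_j$, either $I_j\subset(y_0,y_*)$ or
$y_*\in I_j$. Hence \eqref{tau}, evaluated at $y_*$, reads
\begin{equation}\label{read}
T=y_*-y_0+\sum_{j:\,I_j\subset(y_0,y_*)}\ep_j\theta_j
+\sum_{j:\,y_*\in I_j}\ep_j\mathbf 1_{Q_j}(z_*)\int_{y_0}^{y_*}\chi_{u_j,r_j}(y)\,dy .
\end{equation}
The last sum depends only on the endpoint. If a second path in $\Gamma$, with data
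$\zeta'$ and $\theta'_j$, has the same endpoint, then \eqref{read} and \eqref{digits}
give
\[
\mathbf 1_{Q_j}(\zeta_{u_j})=\theta_j=\theta'_j=\mathbf 1_{Q_j}(\zeta'_{u_j})
\qquad\text{whenever }I_j\subset(y_0,y_*).
\]
Suppose that $\zeta_u\ne\zeta'_u$ for a nonzero rational $u\in(y_0,y_*)$. Infinitely
many $j$ then satisfy $u_j=u$, $\zeta_u\in Q_j$ and $\zeta'_u\notin Q_j$. As
$r_j\to0$, one of them has $I_j\subset(y_0,y_*)$, a contradiction. By continuity
$\zeta=\zeta'$, and by \eqref{tau} the two time changes agree. The two paths are
therefore equal, which proves i).

For ii), note that $\int\beta(\zeta_v,v)\,dv\le\sum_j\ep_j$, so the limit exists by
\eqref{tau}. For a path on $[0,\infty)$ that satisfies \eqref{clock} and avoids the
holes it equals $-y_0+\sum_{j:\,u_j>y_0}\ep_j\theta_j$. The preceding argument
applies with $y_*=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
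i) Finitely many brackets span $\R^N$ at $x$, and they involve finitely many
derivatives of the drift. They still span after a perturbation that is small in
$C^\ell$ for a suitable $\ell$, and Proposition \ref{prop:positive}(a) applies.

ii) We first produce a clock, using the local decomposition into an SDE and an ODE
described in \cite{CCDO}. Near $x$ the distribution $\Delta$ has constant rank $k<N$,
is involutive, and satisfies $[V_0,\Delta]\subset\Delta$. Take Frobenius coordinates
whose last $N-k$ components $w$ are constant on the leaves. Then $V_iw=0$ for
$i\ge1$. For any section $F$ of $\Delta$ we have $F(V_0w)=V_0(Fw)+[F,V_0]w=0$, so
$V_0w=v(w)$ for a smooth function $v$.

If $v(w(x))=0$, add to $V_0$ a compactly supported field, of $C^\ell$ norm at most
$\delta/2$, which near $x$ is a nonzero constant multiple of $\pa_{w^1}$. We may thus
assume $v(w(x))\ne0$. Rectifying $v$ gives a function $y=y(w)$ with $y(x)=0$ and, near
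$x$,
\[
V_0y=1,\qquad V_iy=0\quad(1\le i\le d).
\]
The vector $V_1(x)$ is nonzero and tangent to $\{y=0\}$. So we can complete $y$ to a
chart $(z,y)$ centred at $x$ in which all the $z$-components of $V_1(x)$ equal $1$.

In this chart choose a ball $\mathbb B$ around the origin so small that $2\mathbb B$
lies in the prescribed neighbourhood and these components exceed $1/2$ on
$2\mathbb B$. Let $0\le\psi\le1$ be smooth, equal to $1$ on $\mathbb B$ and supported
in $2\mathbb B$. The fields $\psi V_i+(1-\psi)V_i(0)$, $0\le i\le d$, define an SDE on
$\R^N$ that has a clock. Apply Theorem \ref{thm:memory} to it, with a parameter
$\delta'\le\delta/2$ so small that $\psi b\,\pa_y$ has $C^\ell$ norm at most $\delta/2$
in the original coordinates. Add $\psi b\,\pa_y$ to the drift.

The resulting SDE agrees with the perturbed model until it leaves $\mathbb B$. Let $S$
be the closure of $\frac12\mathbb B\cap\{y=0\}$. For small $T$ the probability of
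leaving $\mathbb B$ by time $T$ is at most $\delta/2$, uniformly over starting points
in $S$. Those paths of the model's set $\Gamma$ that stay in $\mathbb B$ therefore
establish $\delta$-perfect memory from $S$. Since $V_1y=0$, the set $S$ contains an arc
of the integral curve of $V_1$ around $x$. Property (R) fails by Proposition
\ref{prop:consequences}(a). Property (G) fails by Proposition
\ref{prop:consequences}(c), applied to $g(z)=|z|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:symmetric}]
Here $Z=\sqrt2\,W$ and $Y_t=\int_0^tA(Z_s)\circ dZ_s$. The digits will count the signed
crossings of small three-dimensional windows. Integrals of compactly supported
one-forms were used to recover Brownian paths by Le Jan and Qian \cite{LQ}. We use
three classical facts about Brownian motion in $\R^4$ \cite{MP}: it is transient, it
has no double points, and at positive times it avoids any given affine subspace of
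dimension two.

\emph{Step 1: crossing numbers.} Write $z=(z^1,z')$. Let $(c_j,Q_j)_{j\ge1}$ enumerate
the pairs formed by a nonzero rational number and a rational box in $\R^3$, and call
$F_j=\{c_j\}\times Q_j$ the $j$-th window. For $r>0$ put
\begin{align*}
D_{j,r}&=\{z:|z^1-c_j|\le r,\ \dist(z',\pa Q_j)\le r\},\\
\Theta_{j,r}(z)&=h_{Q_j,r}(z')\,H\big((z^1-c_j)/r\big)\,\mathbf 1_{\{|z^1-c_j|\le r\}},\\
\varpi_{j,r}&=h_{Q_j,r}(z')\,d\big[H\big((z^1-c_j)/r\big)\big].
\end{align*}
By \eqref{sharp}, outside $D_{j,r}$ the function $\Theta_{j,r}$ is smooth as a map into
$\R/\mathbb Z$, with differential $\varpi_{j,r}$. If $Z$ avoids $D_{j,r}$, let
$\Lambda_{j,r}(s,t)$ be the increment over $[s,t]$ of a continuous real lift of
$\Theta_{j,r}(Z)$ modulo $1$. By It\^o's formula it equals
$\int_s^t\varpi_{j,r}\circ dZ$ almost surely on this event.

The range of $Z$ is almost surely at positive distance from the compact set
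$\{c_j\}\times\pa Q_j$. So we can choose $r_j\le1/j$ such that $Z$ ever visits
$D_{j,r_j}$ with probability at most $\delta2^{-j-1}$. We omit the index $r$ when
$r=r_j$. By transience we can choose $K_j\ge1$ such that
$\sup_t|\int_0^t\varpi_j\circ dZ|\le K_j-1$ with probability at least
$1-\delta2^{-j-1}$. Let $G$ be the event that, for all $j$, the hole $D_j$ is avoided
and this bound holds. Then $\PP(G)\ge1-\delta$, and on $G$
\[
n_j:=\Lambda_j(0,T)-\Theta_j(Z_T)+\Theta_j(0)
\]
is an integer with $|n_j|\le K_j$.

Choose $\ep_j>0$ with $\sum_{i>j}2K_i\ep_i<\ep_j$ and
$\ep_j\|\varpi_j\|_{C^{\ell+j}}\le\delta2^{-j}$, and define $A$ by
$\sum_iA_i\,dz^i=\sum_j\ep_j\varpi_j$. Almost surely on $G$,
\[
Y_T-\sum_j\ep_j\big(\Theta_j(Z_T)-\Theta_j(0)\big)=\sum_j\ep_jn_j .
\]
By the choice of the $\ep_j$, the point $X_T$ determines every $n_j$.

\emph{Step 2: the crossing numbers determine the range.} Let $L$ be the closed set of
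those $p\in\R^4$ such that every neighbourhood of $p$ contains a window $F_j$ with
$n_j\ne0$. We claim that $L=Z([0,T])$ almost surely on $G$. Windows of small diameter
have large index, hence small $r_j$. Also, $n_j=0$ if the path stays at distance more
than $r_j$ from $F_j$. This shows that $L\subset Z([0,T])$.

Conversely, take $0<s<t<T$ with $Z^1_s\ne Z^1_t$ and a nonzero rational $c$ strictly
between these two values. The sets
\[
E=Z([s,t])\cap\{z^1=c\},\qquad E'=Z([0,s]\cup[t,T])
\]
are compact, and they are disjoint because $Z$ has no double points. Tile the
hyperplane $\{z^1=c\}$ by the cubes of the grid of mesh $1/m$. Let $J$ be the finite
set of indices of those cubes whose closure meets $E$. Since the holes are avoided,
$E$ is covered by the disjoint open cubes $F_j$, $j\in J$.

For large $m$, the set $E'$ is at distance more than $r_j$ from $F_j$ for each $j\in J$,
so $\Theta_{j,r}=0$ on $E'$ for all $r\le r_j$. Thus $\Lambda_{j,r}(s,t)$ is an integer
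which depends continuously on $r\in(0,r_j]$ and equals $n_j$ at $r=r_j$. It therefore
equals $n_j$ for all such $r$. If $r$ is small enough, every point of $Z([s,t])$ with
$|z^1-c|\le r$ has $z'$ in exactly one $Q_j$, $j\in J$. Then
$\sum_{j\in J}\Theta_{j,r}\equiv H((z^1-c)/r)$ modulo $1$ on $Z([s,t])$, and so
\[
\sum_{j\in J}n_j=H\big((Z^1_t-c)/r\big)-H\big((Z^1_s-c)/r\big)=\pm1 .
\]
Hence $n_j\ne0$ for some $j\in J$. Letting $m\to\infty$ shows that $L$ meets $E$. Every
subinterval of $(0,T)$ contains such a pair $s<t$, so $L$ is dense in $Z([0,T])$. The
claim follows.

\emph{Step 3: the range determines the path.} Two injective continuous paths on
$[0,T]$ with the same range and starting point differ by an increasing homeomorphism
of $[0,T]$. Let $N_m(t)$ count the successive displacements of $Z^1$ by $\pm2^{-m}$
that are completed by time $t$. Almost surely $4^{-m}N_m(t)\to2t$ for all $t$. These
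counts are invariant under reparametrisation, so for two paths with this property the
homeomorphism is the identity. Finally, $Y$ is almost surely a Borel function of $Z$.
Removing a null set from $G$ gives the required set $\Gamma$. The failure of (R)
follows from Proposition \ref{prop:consequences}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:qa}]
By Proposition \ref{prop:positive}(c), i) implies ii) and iii). Suppose that $C^M$ is
not quasianalytic. By the Denjoy--Carleman theorem, the decreasing sequence
$m_k=M_k/((k+1)M_{k+1})$ is summable. Choose a decreasing summable sequence $a_k$ with
$a_k/m_k\to\infty$. By \cite[Theorem 1.3.5]{H83} there is a nonnegative compactly
supported function of integral one whose $k$-th derivative is bounded by
$2^k/(a_0\cdots a_k)$. Taking for $H$ a rescaled primitive of it, we get
\[
\sup_k\frac{\|H^{(k)}\|_\infty}{h^kk!M_k}<\infty\qquad\text{for \emph{every} }h>0 .
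\]
This property is preserved by dilations, differentiation and products. Hence each
function $g_j$ in the proof of Theorem \ref{thm:memory} has a finite norm
$\|g_j\|_M=\sup_k\|\nabla^kg_j\|_\infty/(k!M_k)$. Require in addition that
$\ep_j\|g_j\|_M\le2^{-j}$. Then $\beta$, and hence $b$, belongs to $C^M$. Corollary
\ref{cor:planar} now shows that ii) and iii) fail.
\end{proof}

\begin{proof}[Proof of part i) of Theorem \ref{thm:log}]
We spread out the starting point and use an energy estimate for the forward equation,
in the spirit of \cite{Fol,HP}. Constants do not depend on $x$, $f$ or $R$.

Let $p_0$ be a smooth probability density supported within distance $1/R$ of $x$, with
$\|p_0\|_\infty\le CR^N$. Let $X'$ be the solution with this initial law, driven by the
same noise as $X$. Then $\E|X_t-X'_t|\le C/R$ for $t\le T$, and $V_if$ is
$CR$-Lipschitz in space. If $\varphi_t$ is the stochastic flow, $X'_t$ has the density
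$p_t=\E[(p_0\circ\varphi_t^{-1})\,|\det\nabla\varphi_t^{-1}|]$. By the standard
estimates for flows \cite{Kun}, this is a Schwartz function, uniformly for $t\le T$.
Integrating by parts in space,
\begin{equation}\label{reduce}
\Big|\int_0^T\cP_t\big(V_if(t,\cdot)\big)(x)\,dt\Big|\le C+\int_0^T\!\!\int|V_ip_t| .
\end{equation}

Let $V_k^*$ be the formal adjoint of $V_k$ and $F=V_0-\sum_{k\ge1}(\dive V_k)V_k$. The
divergence of $F$ is bounded, and the forward equation reads
$\pa_tp=-\sum_{k\ge1}V_k^*V_kp-\dive(pF)$. Put $\rho=1/(2+\log R)$. Multiply the equation
by $(1+\rho)((p+\eta)^\rho-\eta^\rho)$, integrate, and let $\eta\downarrow0$. By Fatou's
lemma,
\[
\int p_t^{1+\rho}+\rho\int_0^t\!\!\int_{\{p_s>0\}}p_s^{\rho-1}|V_ip_s|^2
\le\int p_0^{1+\rho}+C\int_0^t\!\!\int p_s^{1+\rho}.
\]
Since $\int p_0^{1+\rho}\le(CR^N)^\rho\le C$, Gronwall's lemma bounds the left-hand side by
$C$. Next, $\rho\le1/2$ gives $p^{1-\rho}\le p+\sqrt p$. Moreover $\int\sqrt{p_t}\le C$, by the
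Cauchy--Schwarz inequality and the bound $\E|X'_t-e^{tV_0}x|^{N+1}\le C$. As $\nabla p=0$
wherever $p=0$, we conclude that
\[
\int_0^T\!\!\int|V_ip|\le
\Big(\int_0^T\!\!\int_{\{p>0\}}p^{\rho-1}|V_ip|^2\Big)^{1/2}
\Big(\int_0^T\!\!\int p^{1-\rho}\Big)^{1/2}\le C\rho^{-1/2}.
\]
Together with \eqref{reduce}, this proves i).
\end{proof}

\begin{proof}[Proof of part ii) of Theorem \ref{thm:log}]
On $\R^3$, with coordinates $(z,s,y)$, take $V_1=\pa_z$ and $V_0=\pa_s+b(z,s)\pa_y$, and
start from the origin. Thus $Z=\sqrt2\,W$ and $Y_t=\int_0^tb(Z_s,s)\,ds$. Let $K$ run over
the powers of $3$ exceeding a large constant $K_0$. For $1\le k<K$ put $r_K=K^{-5}$ and
$\ep_{K,k}=e^{-K}3^{-k}$, and define
\[
b(z,s)=\sum_{K,k}\ep_{K,k}\,\chi_{k/K,r_K}(s)\,H\big(\sin(\sqrt Kz)/r_K\big).
\]
Each derivative costs a fixed power of $K$, so $b\in C_b^\infty$. In lexicographic order,
each $\ep_{K,k}$ is at most one third of the preceding one.

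Let $G$ be the event that $|\sin(\sqrt KZ_s)|>r_K$ whenever $|s-k/K|\le r_K^2$, for all
$(K,k)$. On this time interval $Z$ stays within $r_K^{1/2}$ of $Z_{k/K}$, except with
probability $Cr_K$. The variable $\xi_{K,k}=\sqrt KZ_{k/K}$ is Gaussian with variance
$2k\ge2$, so $\PP(|\sin\xi_{K,k}|\le2K^{-2})\le CK^{-2}$. Summing over $(K,k)$ gives
$\PP(G^c)\le C/K_0$. The union $E$ of the time intervals also has measure at most $C/K_0$.
On $G$, for $t\notin E$,
\[
Y_t=\sum_{(K,k):\,k/K<t}\ep_{K,k}\,\mathbf 1_{\{\sin\xi_{K,k}>0\}} .
\]

Fix $K$. By \eqref{digits}, and since $\ep_{K,k}\ge e^{-3K}$, there are smooth functions
$\psi_k:\R\to[-1,1]$ with $\|\psi_k\|_{C^2}\le Ce^{6K}$ that read the digit $(K,k)$. That
is, $\psi_k$ takes the value $2\theta_{K,k}-1$ at every sum
$\sum\ep_{K',k'}\theta_{K',k'}$ with digits in $\{0,1\}$. Define $f=0$ for $t\le1/K$, and
\[
f(t,z,s,y)=-\psi_k(y)\cos(\sqrt Kz)\qquad\text{for }k/K<t\le(k+1)/K .
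\]
Then $|f|\le1$, the first two space derivatives of $f$ are bounded by $e^{7K}$, and
$V_1f=\sqrt K\,\psi_k(y)\sin(\sqrt Kz)$. For $t$ in the same range,
\[
\E\big[\mathrm{sgn}(\sin\xi_{K,k})\sin(\sqrt KZ_t)\big]
=e^{-(Kt-k)}\,\E|\sin\xi_{K,k}|\ge e^{-1}\,\frac{1-e^{-4k}}2\ge\frac19 .
\]
If moreover $t\notin E$, then $\psi_k(Y_t)=\mathrm{sgn}(\sin\xi_{K,k})$ on $G$, and so
$\E\,V_1f(t,X_t)\ge\sqrt K(1/9-2\PP(G^c))$. For $t\in E$ this expectation is at least
$-\sqrt K$. If $K_0$ is large, its integral over $[0,1]$ is therefore at least $\sqrt K/10$.
Hence $\mathcal I(R)\ge\sqrt K/10$ for $e^{7K}\le R<e^{21K}$, and these ranges cover all
large $R$.
\end{proof}

\section{Appendix}

We prove Proposition \ref{prop:positive}. The geometric part goes back to Hermann,
Nagano and Sussmann \cite{Her,Nag,Sus}; see \cite[Theorem 2.17]{Fur} for the
quasianalytic case and \cite{CCDO} for densities on the leaves of UFG diffusions. The
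computation of the reversed generator is that of \cite{HP}, carried out on a leaf.

Let $\mathfrak g$ be the Lie algebra generated by $\pa_t+V_0,V_1,\dots,V_d$ on $\R^{1+N}$.
Its value at $(t,x)$ is $\mathfrak g(t,x)=\R(\pa_t+V_0(x))\oplus\Delta(x)$.

\begin{lemma}\label{lem:leaf}
In cases \textup{(b)} and \textup{(c)} of Proposition \ref{prop:positive} there is an
immersed submanifold $\cS\ni(0,x)$ of $\R^{1+N}$, with $T_p\cS=\mathfrak g(p)$ for all
$p\in\cS$, such that $(t,X_t)$ is $\PP_x$-almost surely a continuous path in $\cS$.
\end{lemma}

\begin{proof}
Let $F,F'\in\mathfrak g$, let $\xi$ be a covector annihilating $\mathfrak g(p)$, and put
\[
\psi_{F'}(s)=\big\langle\xi,(\nabla e^{sF}(p))^{-1}F'(e^{sF}p)\big\rangle .
\]
Then $\psi_{F'}(0)=0$ and $\frac{d}{ds}\psi_{F'}=\psi_{[F,F']}$. In case (b), the functions
attached to $\pa_t+V_0$ and to the $V_{[\gamma]}$, $\gamma\in\A'$, solve a homogeneous
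linear system, so they vanish. In case (c), each $\psi_{F'}$ is quasianalytic and flat at
$0$, so it vanishes. Thus the distribution $\mathfrak g(\cdot)$ is invariant under the local
flows of the elements of $\mathfrak g$. By \cite{Sus} it has a maximal connected integral
manifold through each point. Let $\cS$ be the one through $(0,x)$, and let $k=\dim\cS$.

The Wong--Zakai approximations $\varphi^m_t$ of the stochastic flow $\varphi_t$ come from
flows of elements of $\mathfrak g$, so they preserve $\dim\Delta$. Along a subsequence they
converge to $\varphi_t$ locally uniformly in time and space, almost surely \cite{Kun}. Lower
semicontinuity gives $\dim\Delta(X_t)\le\dim\Delta(x)$. Conversely, let $\mathbb B$ be a ball
around $x$ on which $\dim\Delta\ge\dim\Delta(x)$. Since $\varphi_t$ is a diffeomorphism,
stability of the degree gives $X_t\in\varphi^m_t(\mathbb B)$ for large $m$. Hence
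$\dim\mathfrak g(t,X_t)=k$ for all $t$.

Near a point $p$ with $\dim\mathfrak g(p)=k$, use the chart
$(u,w)\mapsto e^{u_1F_1}\cdots e^{u_kF_k}(w)$, where $F_1,\dots,F_k\in\mathfrak g$ span
$\mathfrak g(p)$ and $w$ ranges over a transversal. By invariance, a slice
$\{w=\mathrm{const}\}$ that contains a point of rank $k$ is an integral manifold. So
$Fw=F^2w=0$ at all points of rank $k$ in the chart, for every $F\in\mathfrak g$. By It\^o's
formula, $w(t,X_t)$ is constant on any time interval spent in the chart. Countably many
such charts cover the points of rank $k$. The path therefore moves locally within integral
manifolds, and so it is a continuous path in $\cS$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:positive}]
In cases (b) and (c) let $\cS$ be as in Lemma \ref{lem:leaf}; in case (a) let
$\cS=\R^{1+N}$. In all cases $\pa_t+\cL$ satisfies H\"ormander's condition on a
neighbourhood of $(0,x)$ in $\cS$.

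For bounded continuous $f$, the function $(t,x')\mapsto(\cP_{T-t}f)(x')$ is continuous and is
a bounded pointwise limit of smooth solutions of $(\pa_t+\cL)u=0$. Its restriction to
$\cS\cap\{t<T\}$ is thus a distributional solution, and it is smooth near $(0,x)$ by
\cite{H67}. This proves (G).

The measure $\mu(dt,dx')=dt\,\PP_x(X_t\in dx')$ has a smooth density $p$ on
$\cS_+=\cS\cap\{t>0\}$, with respect to any smooth volume. In case (a) this is the theorem of
\cite[Section 3]{KS85}, which needs H\"ormander's condition only at the starting point. In the
other cases it follows from \cite{H67}, since $(\pa_t+\cL)^*\mu=0$ on $\cS_+$. Put
$s_i=\dive V_i+V_ip/p$ on $\{p>0\}$. Since $dp=0$ wherever $p=0$, the function $s_i$ is locally
$\mu$-integrable and
\[
\int V_ig\,d\mu=-\int s_i\,g\,d\mu,\qquad g\in C_c^\infty(\cS_+),\quad1\le i\le d .
\]
As $V_i$ is tangent to the time slices, the same formula holds with $\mu$ restricted to any
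time interval.

Let $\phi\in C_c^\infty(\cS_+)$, $f\in C_c^\infty(\R^N)$, $0<t_1<t_2\le T$ and
$u(t,\cdot)=\cP_{t_2-t}f$. Apply It\^o's formula to $\phi u$, and then the last identity to
$g=uV_i\phi$. This gives
\begin{align*}
\E\big[f(X_{t_2})\big(\phi(t_2,X_{t_2})-\phi(t_1,X_{t_1})\big)\big]
&=\E\int_{t_1}^{t_2}\Big(u\,(\pa_t+\cL)\phi+2\sum_{i=1}^dV_i\phi\,V_iu\Big)(t,X_t)\,dt\\
&=-\E\Big[f(X_{t_2})\int_{t_1}^{t_2}\widehat{\cL}\phi(t,X_t)\,dt\Big],
\end{align*}
where
\[
\widehat{\cL}=-\pa_t-V_0+\sum_{i=1}^d\big(V_i^2+2s_iV_i\big).
\]
By the Markov property, it follows that
$\phi(T-s,X_{T-s})-\int_{T-s}^T\widehat{\cL}\phi(t,X_t)\,dt$ is a martingale in $s$ for the
filtration of the reversed process. Now take functions $\phi$ that agree with a given space
coordinate on relatively compact open sets exhausting $\cS_+$. For every $\ep>0$ the path
$(t,X_t)_{\ep\le t\le T}$ has compact range in $\cS_+$, so the exit times of the reversed
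process from these sets increase to $T$. This proves (R).
\end{proof}

\begin{thebibliography}{99}

\bibitem{CCDO} T. Cass, D. Crisan, P. Dobson and M. Ottobre, Long-time behaviour of
degenerate diffusions: UFG-type SDEs and time-inhomogeneous hypoelliptic processes,
\emph{Electron. J. Probab.} 26 (2021); arXiv:1805.01350.

\bibitem{CCGL} P. Cattiaux, G. Conforti, I. Gentil and C. L\'eonard, Time reversal of
diffusion processes under a finite entropy condition, \emph{Ann. Inst. H. Poincar\'e
Probab. Statist.} 59 (2023); arXiv:2104.07708.

\bibitem{CO} D. Crisan and M. Ottobre, Pointwise gradient bounds for degenerate semigroups
(of UFG type), \emph{Proc. R. Soc. A} 472 (2016).

\bibitem{Fol} H. F\"ollmer, Time reversal on Wiener space, in \emph{Stochastic Processes --
Mathematics and Physics}, Lecture Notes in Math. 1158, Springer, 1986.

\bibitem{FP} N. Fournier and J. Printems, Absolute continuity for some one-dimensional
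processes, \emph{Bernoulli} 16 (2010), 343--360.

\bibitem{Fur} S. F\"urd\"os, Geometric microlocal analysis in Denjoy--Carleman classes,
arXiv:1805.11320.

\bibitem{HHJ} M. Hairer, M. Hutzenthaler and A. Jentzen, Loss of regularity for Kolmogorov
equations, \emph{Ann. Probab.} 43 (2015), 468--527.

\bibitem{HP} U. G. Haussmann and E. Pardoux, Time reversal of diffusions, \emph{Ann. Probab.}
14 (1986), 1188--1205.

\bibitem{Her} R. Hermann, The differential geometry of foliations, II, \emph{J. Math. Mech.}
11 (1962), 303--315.

\bibitem{H67} L. H\"ormander, Hypoelliptic second order differential equations, \emph{Acta
Math.} 119 (1967), 147--171.

\bibitem{H83} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I},
Springer, 1983.

\bibitem{Kun} H. Kunita, \emph{Stochastic Flows and Stochastic Differential Equations},
Cambridge University Press, 1990.

\bibitem{Kus03} S. Kusuoka, Malliavin calculus revisited, \emph{J. Math. Sci. Univ. Tokyo} 10
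(2003), 261--277.

\bibitem{KS85} S. Kusuoka and D. Stroock, Applications of the Malliavin calculus, II,
\emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 32 (1985), 1--76.

\bibitem{KS87} S. Kusuoka and D. Stroock, Applications of the Malliavin calculus, III,
\emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 34 (1987), 391--442.

\bibitem{LQ} Y. Le Jan and Z. Qian, Stratonovich's signatures of Brownian motion determine
Brownian sample paths, \emph{Probab. Theory Related Fields} 157 (2013), 209--223.

\bibitem{MNS} A. Millet, D. Nualart and M. Sanz, Integration by parts and time reversal for
diffusion processes, \emph{Ann. Probab.} 17 (1989), 208--238.

\bibitem{MP} P. M\"orters and Y. Peres, \emph{Brownian Motion}, Cambridge University Press,
2010.

\bibitem{Nag} T. Nagano, Linear differential systems with singularities and an application to
transitive Lie algebras, \emph{J. Math. Soc. Japan} 18 (1966), 398--404.

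\bibitem{Prot} P. Protter, \emph{Stochastic Integration and Differential Equations}, 2nd ed.,
Springer, 2004.

\bibitem{Sus} H. J. Sussmann, Orbits of families of vector fields and integrability of
distributions, \emph{Trans. Amer. Math. Soc.} 180 (1973), 171--188.

\bibitem{Walsh} J. B. Walsh, A non-reversible semi-martingale, \emph{S\'eminaire de
Probabilit\'es} 16 (1982), 212.

\bibitem{Whit} H. Whitney, A function not constant on a connected set of critical points,
\emph{Duke Math. J.} 1 (1935), 514--517.

\end{thebibliography}

\end{document}
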